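\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\vp{\varphi}
\def\cP{\mathcal{P}}
\renewcommand{\mod}{\mathop{\rm{mod}}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Linnik's theorem from the gap \\ in the linear sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} We give a short proof that, for large $q$, every reduced
class modulo $q$ contains a prime $p\le q^{10^6}$. The gap between the upper
and lower bounds of the linear sieve is narrow enough that one can pass from
sifted integers to primes by taking the logarithm of an Euler product at one
real point. Apart from the sieve we quote only Mertens' formula and the bound
$L(1,\chi)\gg 1/q$.

\section{\bf Introduction: Some background}

Let $p_{\min}(q,a)$ be the least prime $p\equiv a\,(\mod q)$, where $q\ge 2$
and $(a,q)=1$. In 1944 Linnik [L] proved that
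\begin{equation}\label{eq:1.1}
p_{\min}(q,a)\ll q^L
\end{equation}
with absolute constants. The classical proof rests on three facts about the
zeros of Dirichlet $L$-functions: a zero-free region, a log-free density
bound, and the repulsion caused by an exceptional zero. Refinements of these
led to $L=5.5$ (Heath-Brown [HB]) and to $L=5$ (Xylouris [X]).

There has also been a search for easier proofs. Elliott [E], Granville,
Harper and Soundararajan [GHS], and Koukoulopoulos [K, Chapter 27] gave
arguments based on multiplicative functions. Friedlander and Iwaniec
[FI1, Chapter 24] gave one based on the sieve, which they made explicit in
[FI2], [FI3]. The sieve proofs have produced the following exponents:
\[
\begin{array}{ccll}
L & = & 75,744,000 & (\text{Friedlander and Iwaniec [FI3], 2023})\\
L & = & 350 & (\text{Matom\"aki, Merikoski and Ter\"av\"ainen [MMT], 2024})\\
L & = & 138 & (\text{Granville [G], after a preprint of Pollack, 2026}).
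\end{array}
\]
All three recover terms which the linear sieve normally discards, and so
reduce the problem to counting products of five or of three primes in the
progression. That count needs a separate argument. In [FI3] it uses the
zero-free region and a mean value estimate over zeros. In [MMT] and [G] it
uses the Brun--Titchmarsh theorem and Fourier analysis. An exceptional
character is then treated by a second sieve in [FI2] and [MMT], while in [G]
it is ruled out by a version of OpenAI's recent theorem [O1] that there are
no Siegel zeros. (The zero-free half-plane of [O2] also implies
\eqref{eq:1.1}, but it lies far deeper.)

In this note we obtain $L=10^6$. This contains the theorem of [FI3]. It is
weaker than the other two exponents, our aim being a simple proof. We do not
count products of three or five primes, we do not consider zeros, and we use
neither [O1] nor [O2]. The linear sieve enters only through its standard
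upper and lower bounds.

Here is the idea. Let $L_y(s,\chi)$ be the $L$-function with the Euler
factors at $p<y$ removed, $y$ being a large power of $q$. The functions $F$
and $f$ of the linear sieve satisfy $\int_1^\infty(F-f)= 2e^\gamma$. By
Parseval's identity this yields
\begin{equation}\label{eq:1.2}
\sum_{\chi\ne\chi_0}|L_y(s,\chi)-1|^2\le 1+\varepsilon
\end{equation}
for real $s$ slightly larger than $1$. What matters is that the right side is
less than $2$. Complex characters come in conjugate pairs, so all the numbers
$L_y(s,\chi)$, except perhaps for one real character, lie well inside the
disc $|w-1|<1$. There we have $\log w=w-1+O(|w-1|^2)$. Summing over $\chi$,
the linear terms are controlled by the sieve and the quadratic terms by
\eqref{eq:1.2}, while the logarithms count the primes in the progression.
If the one remaining character obstructs this, the same inequality shows
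that it equals $-1$ at most primes in a long range. In that case the primes
can be sifted out directly.

Several ingredients are borrowed. Sifted $L$-functions and mean squares over
characters belong to the approach of [E], [GHS], [K]. Parseval's identity is
combined with a sieve bound in [MMT] and [G], and in the latter, following
Pollack, conjugate pairs are used to show that a large character sum comes
from a real character. Section 5 is the argument of [FI1, Section 24.2] and
[FI2], adapted to the linear sieve by an inequality of Br\"udern and Fouvry
[BF]. What we have not found in earlier work is the bound \eqref{eq:1.2} with
a constant below $2$, and the resulting direct passage to the primes in
Section 4.

\section{\bf The linear sieve and its gap}

The functions $F,f$ are continuous on $(0,\infty)$ and are determined by
\begin{equation}\label{eq:2.1}
\begin{aligned}
uF(u)&=2e^\gamma, & f(u)&=0 && \text{if } 0<u\le 2,\\
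(uF(u))'&=f(u-1), & (uf(u))'&=F(u-1) && \text{if } u>2 .
\end{aligned}
\end{equation}
It is known that $F$ is decreasing and that $0\le f\le F$. From
\eqref{eq:2.1} we read off $F(2)=e^\gamma$ and $f(3)/F(3)=\log 2$.

We quote the linear sieve of Jurkat and Richert [JR] in the Rosser--Iwaniec
form; see [FI1, Chapter 11 and Section 12.1].

\smallskip

{\bf Lemma 2.1:} {\sl Let $z\ge 2$ and $D=z^u$ with $u\ge 2$. Let $P$ be the
product of the primes $p<z$ in a set $\cP$, and let $\theta(n)$ be the
characteristic function of $(n,P)=1$. There are real numbers
$\lambda^\pm_d$ with $|\lambda_d^\pm|\le 1$, supported on $d\mid P$,
$d\le D$, such that the sums $\theta^\pm(n)=\sum_{d\mid n}\lambda_d^\pm$
satisfy
\[
\theta^-(n)\le\theta(n)\le\theta^+(n).
\]
Suppose that $g$ is multiplicative, $0\le g(p)<1$, and
\begin{equation}\label{eq:2.2}
\prod_{\substack{w_1\le p<w_2\\ p\in\cP}}\bigl(1-g(p)\bigr)^{-1}
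\le\frac{\log w_2}{\log w_1}\Bigl(1+\frac{\ell}{\log w_1}\Bigr)
\quad\text{for } 2\le w_1<w_2 .
\end{equation}
Then $V=\prod_{p\mid P}(1-g(p))$ and $V^\pm=\sum_d\lambda_d^\pm g(d)$ satisfy
\begin{equation}\label{eq:2.3}
\bigl(f(u)-\epsilon\bigr)V\le V^-\le V\le V^+\le\bigl(F(u)+\epsilon\bigr)V ,
\end{equation}
where $\epsilon\ll(\log D)^{-1/6}$, the implied constant depending only on
$\ell$.}

\smallskip

We shall need the total size of the gap $\Delta=F-f$.

\smallskip

{\bf Lemma 2.2:} {\sl We have}
\begin{equation}\label{eq:2.4}
e^{-\gamma}\int_{98/99}^\infty\Delta(u)\,du<2.021 .
\end{equation}

{\bf Proof:} By \eqref{eq:2.1} we have $(u\Delta(u))'=-\Delta(u-1)$ for
$u>2$. Hence, for every $U>1$,
\[
\int_1^U\Delta(u)\,du=2\Delta(2)-(U+1)\Delta(U+1)\le 2e^\gamma .
\]
The segment $98/99\le u\le 1$ adds $2e^\gamma\log(99/98)<2e^\gamma/98$.
\qed

\section{\bf Rough numbers in residue classes}

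From here on $q$ is sufficiently large, and $o(1)$ denotes a quantity which
tends to zero as $q\to\infty$, uniformly in all other variables. The letters
$a,b,c$ stand for reduced classes modulo $q$, and congruences are modulo $q$.
We fix
\begin{equation}\label{eq:3.1}
y=q^{100},\qquad \sigma=1+\frac{1}{1000\log y},\qquad A=1.011 .
\end{equation}
A positive integer is called {\sl rough} if it has no prime factor $p<y$.
Rough numbers are coprime to $q$. For $t\ge 1$ we put
\[
\nu_b(t)=\frac{\vp(q)\log y}{y^t}\,
\#\{1<n\le y^t;\ n \text{ rough},\ n\equiv b\} .
\]

{\bf Lemma 3.1:} {\sl For $t\ge 1$ and $u=t-1/99$ we have}
\begin{equation}\label{eq:3.2}
e^{-\gamma}f(u)-o(1)\le\nu_b(t)\le e^{-\gamma}F(u)+o(1).
\end{equation}

{\bf Proof:} Put $x=y^t$, $D=y^u=xq^{-100/99}$ and $z=\min(y,\sqrt D)$, so
that $z>q$. We sift the integers $n\le x$, $n\equiv b$ by the primes $p<z$,
$p\nmid q$. If $(d,q)=1$, then $x/qd+O(1)$ of these integers are multiples of
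$d$. We therefore apply Lemma 2.1 with $g(d)=1/d$. By Lemma A1, the condition
\eqref{eq:2.2} holds with an absolute constant $\ell$, and
\[
\frac xq\,V=\bigl(e^{-\gamma}+o(1)\bigr)\frac{x}{\vp(q)\log z}.
\]
The error terms, together with $n=1$, contribute $O(D)=o(x/\vp(q)\log y)$.
If $u\ge 2$, then $z=y$ and \eqref{eq:3.2} follows. If $u<2$, the lower bound
is trivial. The upper bound still follows, because rough numbers survive the
sifting and $F(2)/\log z=F(u)/\log y$. \qed

\smallskip

For real $s>1$, partial summation gives
\begin{equation}\label{eq:3.3}
M_b(s):=\vp(q)\sum_{\substack{n>1\ {\rm rough}\\ n\equiv b}}n^{-s}
=\int_1^\infty\nu_b(t)\,s\,y^{-(s-1)t}\,dt .
\end{equation}
For each character $\chi\,(\mod q)$ we write
\begin{equation}\label{eq:3.4}
L_y(s,\chi)=\prod_{p\ge y}\bigl(1-\chi(p)p^{-s}\bigr)^{-1}
=\sum_{n\ {\rm rough}}\chi(n)n^{-s}=1+z_\chi(s).
\end{equation}
By orthogonality, the mean value of $M_b(s)$ over $b$ is $z_{\chi_0}(s)$, and
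the deviation from the mean is
\begin{equation}\label{eq:3.5}
m_b(s):=M_b(s)-z_{\chi_0}(s)=\sum_{\chi\ne\chi_0}\bar\chi(b)z_\chi(s).
\end{equation}

{\bf Lemma 3.2:} {\sl For all $s\ge\sigma$ and all $b,c$ we have
\begin{equation}\label{eq:3.6}
|m_b(s)-m_c(s)|\le 2A .
\end{equation}
Moreover,}
\begin{equation}\label{eq:3.7}
\sum_{\chi\ne\chi_0}|z_\chi(s)|^2\le A^2 .
\end{equation}

{\bf Proof:} Since $t\log y\ge1$, the kernel $sy^{-(s-1)t}$ in \eqref{eq:3.3}
decreases with $s$. It is thus at most $\sigma e^{-t/1000}$. By
\eqref{eq:3.2} and \eqref{eq:2.4},
\[
|M_b(s)-M_c(s)|\le\sigma\int_1^\infty
\bigl(e^{-\gamma}\Delta(t-\tfrac1{99})+o(1)\bigr)e^{-t/1000}\,dt
\le 2.021+o(1),
\]
which proves \eqref{eq:3.6}. By Parseval's identity, the left side of
\eqref{eq:3.7} equals $\vp(q)^{-1}\sum_b m_b(s)^2$. This is the variance of
real numbers lying in an interval of length $2A$. It does not exceed their
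mean square distance from the midpoint of that interval, which is at most
$A^2$. \qed

\section{\bf From rough numbers to primes}

We now work at the point $\sigma$ and abbreviate $z_\chi=z_\chi(\sigma)$,
$m_b=m_b(\sigma)$. Let $\log L_y(s,\chi)$ be the logarithm given by the Euler
product. Then
\begin{equation}\label{eq:4.1}
\Pi(a):=\vp(q)\sum_{\substack{p\ge y,\ k\ge1\\ p^k\equiv a}}
\frac1{kp^{k\sigma}}
=\sum_{\chi}\bar\chi(a)\log L_y(\sigma,\chi).
\end{equation}
Writing $\log L_y(\sigma,\chi)=z_\chi+E_\chi$ and using \eqref{eq:3.5}, we
obtain
\begin{equation}\label{eq:4.2}
\Pi(a)=\log L_y(\sigma,\chi_0)+m_a
+\sum_{\chi\ne\chi_0}{\rm Re}\,\bar\chi(a)E_\chi .
\end{equation}

Given $a$, we call a character $\chi\ne\chi_0$ {\sl exceptional} if
\begin{equation}\label{eq:4.3}
\chi\ \text{is real},\qquad \chi(a)=1,\qquad z_\chi<-0.99 .
\end{equation}
By \eqref{eq:3.7} there is at most one such character.

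\smallskip

{\bf Lemma 4.1:} {\sl If $\chi\ne\chi_0$ is not exceptional, then}
\begin{equation}\label{eq:4.4}
{\rm Re}\,\bar\chi(a)E_\chi\ge-4|z_\chi|^2 .
\end{equation}

{\bf Proof:} For $|z|\le 0.99$ the principal branch of the logarithm
satisfies
\begin{equation}\label{eq:4.5}
|\log(1+z)-z|\le|z|^2\sum_{k\ge2}\frac{0.99^{k-2}}{k}
=\frac{\log100-0.99}{0.99^2}\,|z|^2\le4|z|^2 .
\end{equation}

Suppose that $\chi$ is not real. Then $\chi$ and $\bar\chi$ contribute
equally to \eqref{eq:3.7}, so $|z_\chi(s)|\le A/\sqrt2<0.99$ for all
$s\ge\sigma$. Both $\log L_y(s,\chi)$ and the principal value of
$\log(1+z_\chi(s))$ are continuous on $[\sigma,\infty)$ and tend to zero as
$s\to\infty$. Hence they coincide, and \eqref{eq:4.5} gives \eqref{eq:4.4}.

Suppose that $\chi$ is real. Then $z_\chi>-1$ and
$E_\chi=\log(1+z_\chi)-z_\chi\le0$, which settles the case $\chi(a)=-1$. If
$\chi(a)=1$, then $z_\chi\ge-0.99$. We use \eqref{eq:4.5} if $z_\chi\le0$,
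and $E_\chi\ge-z_\chi^2/2$ if $z_\chi>0$. \qed

\smallskip

{\bf Lemma 4.2:} {\sl Suppose that no prime $p\le q^{10^6}$ satisfies
$p\equiv a$. Then there is a real character $\chi\ne\chi_0$ with $\chi(a)=1$
and}
\begin{equation}\label{eq:4.6}
\sum_{y\le p\le y^{30}}\frac{1+\chi(p)}{p}<0.3 .
\end{equation}

{\bf Proof:} The terms of $\Pi(a)$ with $k\ge2$ contribute $O(q/y)$. Those
with $k=1$ come from rough numbers exceeding $q^{10^6}=y^{10000}$. For
$t\ge10000$ we have $\nu_a(t)\le 1+o(1)$, by \eqref{eq:3.2} and
$F(u)\le F(2)=e^\gamma$. Partial summation as in \eqref{eq:3.3} gives
\begin{equation}\label{eq:4.7}
\Pi(a)\le\sigma\int_{10000}^\infty\nu_a(t)e^{-t/1000}\,dt+o(1)
\le1000e^{-10}+o(1)<0.05 .
\end{equation}
On the other hand, by Lemma A1,
\[
L_y(\sigma,\chi_0)=\zeta(\sigma)\prod_{p<y}(1-p^{-\sigma})
\ge\frac1{\sigma-1}\prod_{p<y}\Bigl(1-\frac1p\Bigr)
=1000e^{-\gamma}+o(1)>e^{6.3}.
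\]
The numbers $m_b$ have mean zero, so $m_a\ge-2A$ by \eqref{eq:3.6}. If there
were no exceptional character, then \eqref{eq:4.2}, \eqref{eq:4.4} and
\eqref{eq:3.7} would yield
\[
\Pi(a)\ge6.3-2A-4A^2>0.18 ,
\]
contradicting \eqref{eq:4.7}.

So there is an exceptional character $\chi$. It takes up nearly all of
\eqref{eq:3.7}, and this improves both error terms. First, the other
non-principal characters contribute at least $-4(A^2-z_\chi^2)$ to the sum in
\eqref{eq:4.2}. Second, by \eqref{eq:3.5}, the mean of $m_b$ over the classes
with $\chi(b)=-1$ is
\[
\frac1{\vp(q)}\sum_b\bigl(1-\chi(b)\bigr)m_b=-z_\chi ,
\]
so $m_a\ge-z_\chi-2A$ by \eqref{eq:3.6}. Since $\chi(a)=1$ and
$E_\chi=\log L_y(\sigma,\chi)-z_\chi$, the formula \eqref{eq:4.2} now gives
\[
\Pi(a)\ge\log L_y(\sigma,\chi_0)+\log L_y(\sigma,\chi)
-2(A+z_\chi)-4(A^2-z_\chi^2).
\]
By \eqref{eq:4.3}, the amount subtracted is less than
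\[
2(A-0.99)+4(A^2-0.99^2)<0.22 .
\]
The two logarithms add up to $\sum_{p\ge y}\sum_{k\ge 1}
(1+\chi(p)^k)/kp^{k\sigma}$, whose terms are non-negative. Hence, by
\eqref{eq:4.7},
\[
\sum_{p\ge y}\bigl(1+\chi(p)\bigr)p^{-\sigma}<0.27 .
\]
Finally, $p^{\sigma-1}\le e^{0.03}$ for $p\le y^{30}$, and
$0.27e^{0.03}<0.3$. \qed

\section{\bf Sifting with a real character}

In this section $\chi\,(\mod q)$ is any real non-principal character. We
sift the multiplicative function $r(n)=\sum_{k\mid n}\chi(k)$, which
satisfies $0\le r(n)\le\tau(n)$. Let $g$ be the multiplicative function on
squarefree numbers defined by
\begin{equation}\label{eq:5.1}
1-g(p)=\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi(p)}p\Bigr).
\end{equation}
Note that $0<g(p)<1$ and $1-g(p)\ge(1-1/p)^2$.

\smallskip

{\bf Lemma 5.1:} {\sl If $\chi(b)=1$, $x\ge1$, and $d$ is squarefree and
coprime to $q$, then}
\begin{equation}\label{eq:5.2}
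\sum_{\substack{n\le x,\ n\equiv b\\ d\mid n}}r(n)
=2L(1,\chi)g(d)\frac xq+O(d\sqrt x).
\end{equation}

{\bf Proof:} If $kl\equiv b$, then $\chi(k)=\chi(l)$. So, up to $O(\sqrt x)$,
the left side is twice the sum of $\chi(k)$ over the pairs $k<l\le x/k$ with
$kl\equiv b$ and $d\mid kl$. For given $k\le\sqrt x$ coprime to $q$, these two
conditions put $l$ in one class modulo $qd/(d,k)$. The left side is
therefore
\[
\frac2q\sum_{k\le\sqrt x}h(k)\Bigl(\frac xk-k\Bigr)+O(\sqrt x),
\qquad h(k)=\chi(k)\frac{(d,k)}d .
\]
The function $h$ is bounded by $1$ and has period $qd$. By the Chinese
remainder theorem its sum over a period vanishes, so its partial sums are at
most $qd$ in absolute value. By partial summation our expression equals
$(2x/q)\sum_{k\ge1}h(k)/k+O(d\sqrt x)$. Comparing Euler factors, we have for
$s>1$
\[
\sum_{k\ge1}h(k)k^{-s}
=L(s,\chi)\prod_{p\mid d}\frac{1+(p-1)\chi(p)p^{-s}}p .
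\]
Letting $s\to1$ we get $\sum_k h(k)/k=L(1,\chi)g(d)$. \qed

\smallskip

Let $\Phi(x,b)$ be the sum of $r(n)$ over the rough numbers $n\le x$ with
$n\equiv b$.

\smallskip

{\bf Lemma 5.2:} {\sl There is a number $X\gg q^{-3}$, depending only on $q$
and $\chi$, such that for $\chi(b)=1$ and $x\ge y^{30}$ we have}
\begin{equation}\label{eq:5.3}
\bigl(2\log2-1-o(1)\bigr)Xx\le\Phi(x,b)\le\bigl(1+o(1)\bigr)Xx .
\end{equation}

{\bf Proof:} The density $g$ may have dimension two, so we cut the sieve in
half. List the primes $p\nmid q$ in increasing order and put them alternately
into two sets $\cP_1$, $\cP_2$. In a segment $[w_1,w_2)$, each prime of
$\cP_j$ but the first is preceded by a prime of the other set. Hence
\[
\prod_{\substack{w_1\le p<w_2\\ p\in\cP_j}}\Bigl(1-\frac1p\Bigr)^{-2}
\le\Bigl(1-\frac1{w_1}\Bigr)^{-1}
\prod_{w_1\le p<w_2}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
By Lemma A1, $g$ satisfies \eqref{eq:2.2} on each $\cP_j$ with an absolute
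constant $\ell$. We apply Lemma 2.1 to $\cP_j$ with $z=y$, $D=y^3$, obtaining
$\theta_j$, $\theta_j^\pm$, $V_j$, $V_j^\pm$. Then
\begin{equation}\label{eq:5.4}
\theta_1^-\theta_2^++\theta_1^+\theta_2^--\theta_1^+\theta_2^+
\le\theta_1\theta_2\le\theta_1^+\theta_2^+ .
\end{equation}
Indeed, replacing each $\theta_j^-$ by $\theta_j$ can only increase the left
side, and turns it into
$\theta_1\theta_2-(\theta_1^+-\theta_1)(\theta_2^+-\theta_2)$.

We multiply \eqref{eq:5.4} by $r(n)$ and sum over $n\le x$, $n\equiv b$. The
middle sum is $\Phi(x,b)$. On the two sides we use \eqref{eq:5.2} with
$d=d_1d_2\le y^6$, the total error being $O(y^{12}\sqrt x)=O(x/y^3)$. With
$X=2L(1,\chi)V_1^+V_2^+/q$ we get
\[
\Bigl(\frac{V_1^-}{V_1^+}+\frac{V_2^-}{V_2^+}-1\Bigr)Xx-O(x/y^3)
\le\Phi(x,b)\le Xx+O(x/y^3).
\]
By \eqref{eq:2.3}, $V_j^-/V_j^+\ge f(3)/F(3)-o(1)=\log2-o(1)$. Moreover
$V_1^+V_2^+\ge V_1V_2\gg(\log y)^{-2}$, so $X\gg q^{-3}$ by Lemma A2. The
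error terms are therefore $o(Xx)$. \qed

\smallskip

{\bf Lemma 5.3:} {\sl If $\chi(a)=1$ and \eqref{eq:4.6} holds, then there is
a prime $p\le q^{6000}$ with $p\equiv a$.}

\smallskip

{\bf Proof:} Put $x=y^{60}=q^{6000}$ and suppose there is no such prime. The
number $n=1$ and the numbers which are not squarefree contribute to
$\Phi(x,a)$ at most
\[
1+\sum_{p\ge y}\,\sum_{k\le x/p^2}3\tau(k)\ll\frac{x\log x}y=o(Xx).
\]
Any other $n$ which contributes is a product of at least two distinct primes,
all having $\chi(p)=1$. If $p$ is the least of them, then
$y\le p\le y^{30}$ and $r(n)=2r(n/p)$. Also $n/p$ is rough and lies in the
class $a\bar p$, where $p\bar p\equiv1$. Thus
\[
\Phi(x,a)\le\sum_{\substack{y\le p\le y^{30}\\ \chi(p)=1}}
2\,\Phi(x/p,a\bar p)+o(Xx).
\]
Here $x/p\ge y^{30}$ and $\chi(a\bar p)=1$, so \eqref{eq:5.3} applies on both
sides. Together with \eqref{eq:4.6} it gives $2\log2-1\le0.3+o(1)$. This is
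false, because $2\log2-1>0.38$. \qed

\section{\bf The least prime}

{\bf Theorem 6.1:} {\sl There is an absolute constant $q_0$ such that, for
$q\ge q_0$ and $(a,q)=1$,
\begin{equation}\label{eq:6.1}
p_{\min}(q,a)\le q^L\quad\text{with}\quad L=10^6 .
\end{equation}
Consequently \eqref{eq:1.1} holds with this $L$ for all $q\ge2$.}

\smallskip

{\bf Proof:} If \eqref{eq:6.1} fails, Lemma 4.2 supplies a character to which
Lemma 5.3 applies. Then $p_{\min}(q,a)\le q^{6000}$, a contradiction. For any
$q\ge2$, let $Q$ be the least positive power of $q$ with $Q\ge q_0$. Then
$p_{\min}(q,a)\le p_{\min}(Q,a)\le(q_0q)^L$. \qed

\smallskip

{\bf Remarks:} All the estimates used are effective, so $q_0$ is computable.
The parameters \eqref{eq:3.1} were chosen for ease of checking and have not
been optimized.

\medskip

\begin{center}{\bf Appendix}\end{center}

\medskip

We record the two classical results which were used along with Lemma 2.1.

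\medskip

{\bf Lemma A1} (Mertens; see [MV, Section 2.2]){\bf :} As $z\to\infty$,
\[
\prod_{p<z}\Bigl(1-\frac1p\Bigr)\sim\frac{e^{-\gamma}}{\log z}.
\]
Moreover, with an absolute constant $\ell$ and for all $2\le w_1<w_2$,
\[
\prod_{w_1\le p<w_2}\Bigl(1-\frac1p\Bigr)^{-1}
\le\frac{\log w_2}{\log w_1}\Bigl(1+\frac{\ell}{\log w_1}\Bigr).
\]

\medskip

{\bf Lemma A2} (Dirichlet; see [MV, Section 11.2]){\bf :} For every real
non-principal character $\chi\,(\mod q)$ we have $L(1,\chi)\gg 1/q$, with an
absolute and effective implied constant.

\medskip

This is a weak form of the bound $L(1,\chi)\gg q^{-1/2}$, which for primitive
characters is immediate from the class number formula.

\end{document}
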